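# On the nonstationary Navier–Stokes system in a cone: asymptotics of Leray solutions at infinity and for large time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes system with the no-slip condition in a three-dimensional cone with smooth cross-section. For rapidly decreasing initial data of arbitrary size, we construct a Leray solution with an asymptotic expansion at spatial infinity and determine its profile for large time. Up to logarithms, the $L^2$ norm decays at the rate $t^{-3/4-\Lambda/2}$, where $\Lambda=\min(\lambda,2\mu+4)$ and $\lambda,\mu$ are the first Stokes and Neumann exponents of the cone. There are cones with $\lambda>2\mu+4$. In such cones even arbitrarily small solutions can decay more slowly than the Stokes flow with the same data.

## Introduction

Let $\Omega\subset S^2$ be a domain with nonempty $C^\infty$ boundary, and let $K=\{x:\ x/|x|\in\Omega\}$. We study the problem
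$$
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \nabla\cdot u=0\ \text{ in }K\times(0,\infty),\qquad u|_{\partial K}=0,\quad u|_{t=0}=a. \tag{1}
$$
The initial velocity is solenoidal and rapidly decreasing, but need not be small.

The question of energy decay goes back to Leray. In $\mathbb R^3$, Schonbek [16] and Wiegner [19] obtained algebraic rates, with the bound $t^{-5/4}$ for the $L^2$ norm when the data are localized. The half-space was treated by Borchers and Miyakawa [3] and by Fujigaki and Miyakawa [5], who found the leading profile. These results use explicit formulas for the Stokes semigroup. For general unbounded domains, the method of [4] gives rates no better than $t^{-1/2}$. Spatial decay in the half-space is studied in [7] for weak solutions and in [13] for strong solutions.

For cones, Kozlov and Rossmann [10, 11, 12] developed the linear theory in weighted spaces. They showed that the stationary Stokes pencil governs the solution near the vertex, whereas the Neumann problem for the Laplacian governs it at infinity. Here we determine how the two combine in the nonlinear problem.

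Let $\lambda$ be the smallest real part, greater than $-1/2$, of the degree of a nonzero homogeneous velocity solving the stationary Stokes system in $K$ with zero boundary values. Let $\mu>0$ be such that $\mu(\mu+1)$ is the first positive Neumann eigenvalue of $\Omega$. Put
$$
\kappa=2\mu+4,\qquad \Lambda=\min(\lambda,\kappa).
$$
Our main result (Theorems 2.1 and 3.1) is that for every datum there is a Leray solution with
$$
\|u(t)\|_{L^2(K)}\le c\,t^{-3/4-\Lambda/2}(\log t)^N\qquad(t\ge2), \tag{2}
$$
whose leading term we identify whenever $\lambda\neq\kappa$. Every global strong solution is covered.

If $\lambda<\kappa$, the leading term is determined by finitely many moments, as in the half-space, where $\lambda=\mu=1$. If $\lambda>\kappa$, a different mechanism takes over. The pressure instantly creates a potential flow of size $|x|^{-2-\mu}$. The nonlinearity in its boundary layer produces an effective slip along the wall, of size $|x|^{-\kappa-1}$, and this slip determines the solution for large time. It is a transient form of the streaming found by Rayleigh [15] for oscillating flows.

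The paper has four sections. Section 1 contains the linear estimates. In Section 2 we prove a weighted energy inequality for large data and deduce the expansion at spatial infinity. Section 3 treats large time. In Section 4 we show that the exponent in (2) is attained if $\lambda<\kappa$, and also if $\lambda>\kappa$ under two conditions on the Neumann spectrum. We then construct cones satisfying these conditions. We do not claim (2) for all Leray solutions, only for those with the localization property defined in Subsection 2.3.

## 1. The Stokes system near the vertex and at infinity

### 1.1. Notation and known results

We write $r=|x|$, $\langle r\rangle=1+r$, $\Sigma=\partial K\setminus\{0\}$ and $K_R=K\cap\{R/2<r<2R\}$. The norms of $L^2$ and $L^q$ are $\|\cdot\|$ and $\|\cdot\|_q$, and $\lesssim$ means an inequality up to a constant. The letters $\delta$ and $N$ denote a small and a large positive number. We fix a smooth function $\eta(r)$ equal to $0$ for $r\le1/2$ and to $1$ for $r\ge1$.

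Let $d$ be the distance to $\partial K$ and $n$ the interior normal. In a collar $d<c_0r$ we use the coordinates $x=y+d\,n(y)$, $y\in\Sigma$. The operators $\nabla_\Sigma$ and $\operatorname{div}_\Sigma$ act in $y$. A *power-logarithmic* function of degree $z$ is $r^z$ times a polynomial in $\log r$ with smooth angular coefficients.

Let $\mathcal D$ be the set of solenoidal fields in $C_0^\infty(K)$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We denote by $P$ the projection onto $H$ and by $A$ the Stokes operator. Resolvents and $e^{-tA}$ act on $f+\operatorname{div}F$, with $f,F\in L^2$, in the variational sense.

We use the following standard results.

**(A)** On a bounded Lipschitz or John domain, every $g\in L^2$ with zero mean is the divergence of some $w\in H_0^1$ with $\|\nabla w\|\lesssim\|g\|$. The constant depends only on the John constant [1]. Equivalently, $\|p-\bar p\|\lesssim\|\nabla p\|_{H^{-1}}$. On Lipschitz domains one can take $w\in H_0^2$ if $g\in H_0^1$ [6].

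A solenoidal field that is $H^1$ near the vertex and vanishes on $\Sigma$ has zero flux through the spheres $r=\text{const}$. By (A), it can be cut off radially and corrected in an annulus so as to remain solenoidal. In particular, $V$ contains all solenoidal fields in $H^1_0(K)$.

**(B)** Let $v$ be solenoidal and $H^1$ near the vertex, with $v|_\Sigma=0$ and $-\Delta v+\nabla q=f$. Suppose that $r^{1/2-k}f\in L^2$, $k>-1/2$, and that the Stokes pencil has no eigenvalue with real part $k$. Then near the vertex $v$ is a finite sum of power-logarithmic solutions of the homogeneous problem, with $-1/2<\operatorname{Re}z<k$, and a remainder $v'$ with $r^{-k-3/2}v'\in L^2$. Moreover, $\lambda>0$. See [9, 14].

Let $Z$ be the finite-dimensional space of real velocities that are sums of such solutions with $\operatorname{Re}z=\lambda$.

Let $0=\mu_1<\mu=\mu_2\le\mu_3\le\cdots$ be the Neumann exponents, repeated according to multiplicity. Thus $\mu_j(\mu_j+1)$ are the Neumann eigenvalues of $\Omega$. With orthonormal real eigenfunctions $\phi_j$, put
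$$
h_j=r^{-1-\mu_j}\phi_j,\qquad W_j=\nabla h_j|_\Sigma,\qquad J_\gamma=\{j\ge2:\ \mu_j+\tfrac12<\gamma\}.
$$
We call $\gamma\ge0$ *regular* if $\gamma-\frac12\ne\mu_j$ for all $j$.

**(C)** For regular $\gamma$, the Laplacian is an isomorphism from
$$
\{\theta:\ r^{|\alpha|-1-\gamma}\partial^\alpha\theta\in L^2\ (|\alpha|\le2),\ \partial_n\theta|_\Sigma=0\}
$$
onto $\{g:\ r^{1-\gamma}g\in L^2\}$. The Neumann problem with power-logarithmic data has a power-logarithmic solution [9].

### 1.2. Behavior near the vertex

**Lemma 1.1.** *Let $v_0,\dots,v_N\in H^1(K\cap\{r<2\})$ be solenoidal, vanish on $\Sigma$, and satisfy $-\Delta v_i+\nabla q_i=v_{i+1}$ for $i<N$. If $N$ is large enough, there is a unique $\Pi v_0\in Z$ such that*
$$
\|\Pi v_0\|_Z+\sup_{r<1}\sum_{|\alpha|\le2}r^{|\alpha|-\lambda-\delta}|\partial^\alpha(v_0-\Pi v_0)|\lesssim\sum_i\|v_i\|_{H^1}.
$$

*Proof.* Choose $\delta<1$ so that the strip $\lambda<\operatorname{Re}z\le\lambda+\delta$ contains no eigenvalues. Apply (B) successively to $v_{N-1},v_{N-2},\dots$. Each step raises $k$ by up to $2$, and no velocity term appears while $k<\lambda$. Local elliptic estimates on the annuli $K_R$ then give $\partial^\alpha v_1=O(r^{k-|\alpha|})$ for $|\alpha|\le2$ and some $k>\lambda-1$. Finally, apply (B) to $v_0$ with $k=\lambda+\delta$, and apply the local estimates to the remainder. ∎

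Put
$$
[v]_k=\sup_K\sum_{|\alpha|\le2}r^{|\alpha|-k}|\partial^\alpha v|.
$$
Let $v(t)=e^{-tA}\psi$ with $\|\psi\|=1$. The lemma applies to $v_i=A^iv(1)$, and the derivatives of $v(1)$ are bounded for $r\ge1/2$. By scaling, for $t\ge1$,
$$
\|\Pi v(t)\|_Z\lesssim t^{-3/4-\lambda/2}(\log 2t)^N. \tag{3}
$$
Let $\lambda<k'\le\lambda+\delta$ and $k''=\max(2,k')$. Cutting off at $r=\sqrt t$ gives
$$
v(t)-\Pi v(t)=v'+v'',\qquad [v']_{k'}\lesssim t^{-3/4-k'/2},\quad [v'']_{k''}\lesssim t^{-3/4-k''/2}. \tag{4}
$$
If $2\le k<\lambda$, then
$$
[v(t)]_k\lesssim t^{-3/4-k/2},\qquad \|\nabla v(t)\|_\infty\lesssim t^{-5/4}. \tag{5}
$$
The same estimates hold for $t\,\partial_tv$.

### 1.3. The pressure at infinity

The next lemma gains half a power of $r$. It is a version, for data in divergence form, of the pressure argument in [10, 11].

**Lemma 1.2.** *Let $\beta\le\gamma\le\beta+\frac12$ be regular. Suppose that $\nabla p=f-w+\operatorname{div}F$, where $w\in H$ and*
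$$
M=\|\langle r\rangle^\gamma f\|+\|\langle r\rangle^\beta w\|+\|\langle r\rangle^\beta F\|<\infty.
$$
*Then, after addition of a constant,*
$$
p=\sum_{j\in J_\gamma\setminus J_\beta}\pi_jh_j+q\quad(r>1),\qquad \sum|\pi_j|+\|r^{\gamma-1}q\|_{L^2(r>1)}\lesssim M.
$$

*Proof.* For dyadic $R\ge1/2$, let $m_R$ be the sum of the $L^2$ norms of $f,w,F$ on a slightly enlarged $K_R$. Glue the means of $p$ over cells of unit size by a partition of unity. By (A), this gives a function $p^\flat$ with
$$
\|\nabla p^\flat\|_{L^2(K_R)}+\|p-p^\flat\|_{L^2(K_R)}\lesssim m_R .
$$
Let $p_R$ be the mean of $p^\flat$ on $K_R$. Then $\|p-p_R\|_{L^2(K_R)}\lesssim Rm_R$ and $|p_R-p_{2R}|\lesssim R^{-1/2}(m_R+m_{2R})$. Normalize $p$ so that $p_R\to0$. The discrete Hardy inequality gives $\|p/r\|_{L^2(r>1/4)}\lesssim M$.

Let $L_R=K_R\cap\{d<d_0\}$, with $d_0$ small and fixed. The trace inequality
$$
\|g\|^2_{L^2(L_R)}\lesssim R\|\nabla g\|^2_{L^2(K_R)}+R^{-1}\|g\|^2_{L^2(K_R)}
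$$
shows that $\|p-p_R\|_{L^2(L_R)}\lesssim R^{1/2}m_R$.

Suppose that $\partial_n\theta|_\Sigma=0$ and that $\nabla\theta$ is supported in $\overline{K_R}$. Put $\Xi=\|\nabla^2\theta\|+R^{-1}\|\nabla\theta\|$. Let $\chi(d)$ equal $1$ near $0$ and vanish for $d\ge d_0$. We test the equation with $(1-\chi)\nabla\theta$.

We have $(w,\nabla\theta)=0$ and $\|\nabla\theta\|_{L^2(L_R)}\lesssim R^{1/2}\Xi$. The function $\operatorname{div}(\chi\nabla\theta)$ is supported in $L_R$ and has zero mean. Its norm is $\lesssim\Xi$, because $\partial_d\theta$ vanishes on $\Sigma$. Therefore
$$
|(p,\Delta\theta)|\lesssim\big(R\|f\|_{L^2(K_R)}+R^{1/2}m_R\big)\,\Xi. \tag{6}
$$

Summing (6) with a radial partition of unity, we see that $\theta\mapsto(\eta p,\Delta\theta)$ has norm $\lesssim M$ on the first space in (C). It therefore equals $(q,\Delta\theta)$ with $\|r^{\gamma-1}q\|\lesssim M$.

Testing with $\theta=\zeta(r)\phi_j$ shows that the $j$th Fourier coefficient of $\eta p-q$ is a combination of $r^{\mu_j}$ and $r^{-1-\mu_j}$. Integrability at infinity excludes the first power. Integrability at zero allows the second only if $\mu_j+\frac12<\gamma$. The coefficients $\pi_j$ are bounded by the norm of $\eta p-q$ on $K_2$.

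Next take in (6) a radial $\theta$ that passes from $1$ to $0$ across $K_R$. Both $(p,\Delta\theta)$ and $(q,\Delta\theta)$ are $O(R^{1/2-\gamma})$. On the other hand, $(h_j,\Delta\theta)$ is a nonzero constant for $j=1$ and vanishes otherwise. Hence $h_1$ does not occur. Finally, $\|p-p_R-q\|_{L^2(K_R)}=O(R^{1-\beta})$ excludes the indices $j\in J_\beta$. ∎

### 1.4. The parameter-dependent problem

Let $|s|=1$ and $|\arg s|\le3\pi/4$. We recall the special solutions of [11, Lemma 2.3]. A *layer of degree $m$* is a finite sum of terms
$$
\chi(d/r)\,e^{-d\sqrt s}\,d^k\,b(y),
$$
where $b$ is power-logarithmic of degree at most $m$ and $\chi$ cuts off to the collar.

For $j\ge2$ and a fixed large $N$, there are $U_j=\nabla H_j+b_j$ and $P_j$ with the following properties for $r\ge1/2$:

- $H_j-h_j$ is a finite sum of harmonic power-logarithmic functions of degree at most $-2-\mu_j$;
- $b_j+\chi e^{-d\sqrt s}W_j$ and $P_j+sH_j$ are layers of degree $-3-\mu_j$;
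- $U_j|_\Sigma=0$, and both $(s-\Delta)U_j+\nabla P_j$ and $\operatorname{div}U_j$ are $O(r^{-N}e^{-cd})$.

To construct them, start with the velocity $\nabla h_j-\chi e^{-d\sqrt s}W_j$ and the pressure $-sh_j$, and expand the differential operators in powers of $d/|y|$. A leading residual $(f,g)$ in the momentum and divergence equations is removed by layers solving
$$
\partial_db_n=-g,\qquad (s-\partial_d^2)b_n+\partial_d\pi=-f_n,\qquad (s-\partial_d^2)b_{\rm tan}=-f_{\rm tan},\quad b_{\rm tan}|_{d=0}=0.
$$
By (C), the trace of $b_n$ is removed by a harmonic gradient. The tangential trace of that gradient is removed by a multiple of $e^{-d\sqrt s}$. Each such step lowers the degree of the residual by one. All coefficients are polynomials in $s^{\pm1/2}$.

Since $\mu_j>0$, the function $\operatorname{div}(\eta U_j)$ has zero integral. Applying (A) on dyadic annuli, we obtain $U_j^*\in V$ with $\langle r\rangle^{N-4}(U_j^*-\eta U_j)\in H_0^1$. We take $N-4$ larger than all weights used below.

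**Lemma 1.3.** *Let $\gamma$ be regular and $u=(s+A)^{-1}(f+\operatorname{div}F)$. Then $u=\sum_{j\in J_\gamma}c_j(s)U_j+\rho$ for $r>1$, and*
$$
\sum|c_j(s)|+\|r^\gamma\rho\|_{H^1(r>1)}\lesssim\|\langle r\rangle^\gamma f\|+\|\langle r\rangle^\gamma F\|.
$$
*The coefficients do not depend on $\gamma$. If $\gamma<\lambda+\frac12$, one may replace $\langle r\rangle$ by $r$ on the right.*

*Proof.* We prove by induction the global weighted $H^1$ estimate for $\rho=u-\sum c_jU_j^*$. For the weight $0$ this is the energy estimate. Suppose that it holds for a regular $\beta$, and let $\gamma'\le\min(\gamma,\beta+\frac12)$ be regular.

The remainder $\rho$ solves a problem of the same form, with data bounded in the same norms. Apply Lemma 1.2 to its pressure, with $w=s\rho$ and with $\nabla\rho$ included in $F$. Subtract $c_jU_j^*$, where $c_j=-\pi_j/s$, for $j\in J_{\gamma'}\setminus J_\beta$. For these indices $\gamma'<\mu_j+1$. Hence the pressure $q$ of the new remainder $\rho$ has a controlled norm $\|r^{\gamma'-1}q\|_{L^2(r>1)}$.

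Multiply the equation by $w_k\bar\rho$. Here $w_k\asymp\min(\langle r\rangle,k)^{2\gamma'}$ is constant for $r\le1$ and for large $r$, and $|\nabla w_k|\lesssim w_k/r$. The pressure term and the commutator are bounded by
$$
\|r^{\gamma'-1}q\|_{L^2(r>1)}\|w_k^{1/2}\rho\|+\|\langle r\rangle^{\gamma'-1}\rho\|\,\|w_k^{1/2}\nabla\rho\|.
$$
Absorbing these terms and letting $k\to\infty$ completes the step. The coefficients are unique, because the $U_j$ with $j\in J_\gamma$ are linearly independent modulo $r^{-\gamma}L^2$.

Now let $\gamma<\lambda+\frac12$, and put $D=K\cap\{1/2<r<1\}$. If $g,G$ are supported in $D$, then Lemma 1.1 applies near the vertex to $v=(s+A)^{-1}(g+\operatorname{div}G)$, with $v_i=(-s)^iv$. Thus
$$
\|r^{-\gamma}v\|+\|r^{-\gamma}\nabla v\|\lesssim\|g\|+\|G\|.
$$
By duality, $\|u\|_{H^1(D)}\lesssim\|r^\gamma f\|+\|r^\gamma F\|$. By (A), the oscillation of the pressure in $L^2(D)$ has the same bound. It remains to apply the first part to the solenoidal cut-off of $u$ that vanishes for $r<1/2$ and equals $u$ for $r>1$. ∎

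### 1.5. Estimates for the semigroup

For $s\ne0$ in the same sector, put $U_j(x,s)=|s|^{1+\mu_j/2}U_j(|s|^{1/2}x,s/|s|)$. Let $\Gamma_t$ be the boundary of $\{|s|>1/t,\ |\arg s|<3\pi/4\}$.

**Lemma 1.4.** *Let $\gamma$ be regular, $S(t)=e^{-tA}(f+\operatorname{div}F)$ and*
$$
D_\gamma=\|\varrho^\gamma f\|+t^{-1/2}\|\varrho^\gamma F\|.
$$
*Here $\varrho=r+\sqrt t$, and one may take $\varrho=r$ if $\gamma<\lambda+\frac12$.*

*1) For $r>\sqrt t$,*
$$
S(t)=\sum_{j\in J_\gamma}\frac1{2\pi i}\int_{\Gamma_t}e^{st}c_j(s)U_j(\cdot,s)\,ds+\rho,
$$
*where $\|r^\gamma\rho\|\lesssim D_\gamma$ and $\int_{\Gamma_t}|e^{st}c_j(s)|\,|ds|\lesssim t^{(\mu_j+1/2-\gamma)/2}D_\gamma$.*

*2) With $w=t^{\gamma/2}$,*
$$
\|wS\|+t^{1/2}\|w\nabla S\|+t\|w\,\partial_tS\|\lesssim D_\gamma,\qquad t^{3/8}\|wS\|_4\lesssim D_\gamma.
$$
*One may take $w=(r+\sqrt t)^\gamma$ in the first estimate if $\gamma<\mu+\frac12$, and in the second if $\gamma<\mu+\frac54$.*

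*Proof.* By scaling we may assume $t=1$. Rescale Lemma 1.3 and insert it into the contour integral for $e^{-A}$. The constants grow at most polynomially in $|s|$. This proves 1), and it also bounds $r^\gamma\rho$ in $H^1(r>1)$.

The estimates with $w=1$ follow from the spectral theorem if $\varrho=1+r$. If $\varrho=r$, they follow by duality from Lemma 1.1, applied to $A^ie^{-A}\psi$.

For the last assertion, note that $J_\gamma$ is empty if $\gamma<\mu+\frac12$, and that $r^{\gamma-2-\mu}\in L^4(r>1)$ if $\gamma<\mu+\frac54$. ∎

## 2. Behavior of Leray solutions at infinity

A *Leray solution* is a weakly continuous weak solution of (1), with $u\in L^\infty(0,\infty;H)\cap L^2_{\rm loc}([0,\infty);V)$, that satisfies the energy inequality starting from $0$ and from almost every later time. By [17, Chapter V], it satisfies
$$
u(t)=e^{-tA}a-\int_0^te^{-(t-\tau)A}\operatorname{div}F(\tau)\,d\tau \tag{7}
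$$
with $F=u\otimes u$. From now on, $a\in H$ and $\langle r\rangle^Na\in L^2$ for all $N$.

### 2.1. Structure of the far field

Put $\ell=\ell(t)=\sqrt{1+t}$. For a small $\varepsilon>0$, let
$$
m(t)=\Big(\frac{\ell^2}t\Big)^{\varepsilon}\|\langle r\rangle^\gamma a\|+\int_0^t\Big(\frac{\ell^2}{t-\tau}\Big)^{\varepsilon}\frac{\|(r+\ell(\tau))^\gamma F(\tau)\|}{\sqrt{t-\tau}}\,d\tau. \tag{8}
$$
We write $\sum'$ for summation over the indices $j\in J_\gamma$ with $\mu_j=\mu$.

**Lemma 2.1.** *Let $\gamma<\lambda+\frac12$ be regular, let $u$ be given by (7), and suppose that $m(t)<\infty$. Then for $r>\ell$,*
$$
u=T+\rho,\qquad T=\nabla h+b,\qquad \|r^\gamma\rho\|\lesssim m,
$$
*where $h$ is harmonic and $b$ is supported in the collar. With $M=m\,\ell^{\mu+1/2-\gamma}r^{-2-\mu}$ and $E=e^{-cd/\ell}$,*
$$
|\nabla h|+r|\nabla^2h|\lesssim M,\qquad |b|+d|\partial_db|+r|\nabla_\Sigma b|\lesssim ME,\qquad |T\cdot n|\lesssim M\frac dr, \tag{9}
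$$
*the last two estimates being understood in the collar. Also $r|\operatorname{div}b|\lesssim ME(\ell/r)^\delta$.*

*Furthermore, there are functions $c_j(t)$ and $\theta_j(d,t)$, with $\Theta_j=\int_0^d\theta_j$, such that $h$, $b$ and $T\cdot n$ have the leading parts*
$$
{\sum}'c_jh_j,\qquad {\sum}'(\theta_j-c_j)W_j,\qquad -{\sum}'\Theta_j\operatorname{div}_\Sigma W_j.
$$
*These parts satisfy (9), and the remainders satisfy (9) with the additional factor $((\ell+d)/r)^\delta$.*

*Proof.* Consider first a single field $U_j(\cdot,s)$ with $|s|^{-1/2}\le\ell$. By Subsection 1.4, it has the stated properties with $M=r^{-2-\mu_j}$, $c_j=1$ and $\theta_j=1-e^{-d\sqrt s}$. For the normal component, integrate the divergence equation from the wall, where $U_j=0$. If $\mu_j>\mu$, we count the whole field as a remainder, since it gains the factor $(\ell/r)^{\mu_j-\mu}$.

All these estimates are preserved under superposition. Apply Lemma 1.4 with $\varrho=r$ to each term of (7). The bound for $\rho$ follows at once. It remains to show that the total mass of the coefficients of $U_j$ is $\lesssim m\,\ell^{\mu_j+1/2-\gamma}$.

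If $t-\tau\ge\ell^2/2$, use the coefficient bound with the weight $\gamma$. Otherwise $\ell(\tau)\asymp\ell$. In this case use the weight $\gamma'=\mu_j+\frac12+2\varepsilon<\gamma$, together with
$$
\|r^{\gamma'}F\|\lesssim\ell^{\gamma'-\gamma}\|(r+\ell(\tau))^\gamma F\|.
$$
The initial datum is treated in the same way. This gives exactly (8). ∎

### 2.2. The pressure is integrable in time

Fix $\sigma\in(\mu+\frac12,\mu+1)$ such that $\sigma$ and $\sigma-\frac12$ are regular. For $p=\sum_{j\in J_\sigma}\pi_jh_j+q$ on $r>1$, put
$$
\|p\|_{\mathcal P}=\sum|\pi_j|+\|r^{\sigma-1}q\|_{L^2(r>1)}.
$$
The powers $t^{\pm1/4}$ in the next proof correspond to the known pressure estimate for the no-slip resolvent on bounded domains; see [18]. We denote Lorentz spaces by $L^{p,q}$.

**Lemma 2.2.** *Let $(u,p)$ solve the nonstationary Stokes problem with initial value $a$ and force $f$, where $\langle r\rangle^\sigma f\in L^2(K\times(0,1))$. Then*
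$$
\int_0^1\|p\|_{\mathcal P}\,dt\lesssim\mathcal N:=\|\langle r\rangle^\sigma a\|+\int_0^1\|\langle r\rangle^\sigma f\|_{L^{3/2,1}}\,dt.
$$

*Proof.* For $v\in D(A)$, define $\mathfrak p(v)$ by $-\Delta v+\nabla\mathfrak p(v)=Av$, normalized as in Lemma 1.2. Put $\beta=\sigma-\frac12$. We claim that for $0<\epsilon\le1$,
$$
\|\mathfrak p(v)\|_{\mathcal P}\lesssim\epsilon^{1/2}\|\langle r\rangle^\beta Av\|+\epsilon^{-1/2}\|\langle r\rangle^\beta\nabla v\|. \tag{10}
$$
Lemma 1.2, applied to $v(\epsilon x)$ with the weights $\beta$ and $\sigma$, gives this bound for $q$. Applied with the weights $\beta_0$ and $\beta_0+\frac12$, where $0<\beta_0<\min(\mu,\frac12)$, it gives the same bound for $\|\mathfrak p(v)\|_{L^2(K_2)}$. Together these estimates control the coefficients $\pi_j$, which proves (10).

Let $g$ be independent of time. If $\langle r\rangle^\sigma g\in L^{6/5}$, then applying $(1-\Delta)^{-1}$ in $\mathbb R^3$ writes $g=f_0+\operatorname{div}F$ with $\langle r\rangle^\sigma f_0$ and $\langle r\rangle^\sigma F$ bounded in $L^2$. Since $\beta<\mu+\frac12$, Lemma 1.4 and (10) with $\epsilon=\sqrt t$ give, for $t\le1$,
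$$
\|\mathfrak p(e^{-tA}Pg)\|_{\mathcal P}\lesssim\min\big(t^{-3/4}\|\langle r\rangle^\sigma g\|,\ t^{-5/4}\|\langle r\rangle^\sigma g\|_{6/5}\big).
$$
For $t\ge1$, both bounds hold with polynomially growing constants. Since $(L^2,L^{6/5})_{1/2,1}=L^{3/2,1}$ (see [2]), the definition of the interpolation norm by the $K$-functional yields
$$
\int_0^\infty e^{-t}\|\mathfrak p(e^{-tA}Pg)\|_{\mathcal P}\,dt\lesssim\|\langle r\rangle^\sigma g\|_{L^{3/2,1}}. \tag{11}
$$

Define $p_g$ by $\nabla p_g=g-Pg$. The pressure of the resolvent problem with $s=1$ and force $g$ is
$$
p_g+\int_0^\infty e^{-t}\,\mathfrak p(e^{-tA}Pg)\,dt.
$$
By Lemmas 1.2 and 1.3, its norm is bounded by that of $\langle r\rangle^\sigma g$ in $L^2+L^{6/5}$. Hence $\|p_g\|_{\mathcal P}$ is also bounded by the right side of (11). It remains to integrate the formula
$$
p(t)=p_{f(t)}+\mathfrak p(e^{-tA}a)+\int_0^t\mathfrak p\big(e^{-(t-\tau)A}Pf(\tau)\big)\,d\tau.\qquad∎
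$$

### 2.3. Existence of localized solutions

For the rest of the paper we fix
$$
\gamma=\frac{\Lambda+1}2+\delta_0,\qquad 0<\delta_0<\min\Big(\frac12,\mu,\frac\lambda2\Big),
$$
with $\gamma$ and $\gamma/2$ regular. Then
$$
\gamma<\lambda+\tfrac12,\qquad 2\gamma<4\mu+5. \tag{12}
$$
We call a Leray solution *localized* if $\langle r\rangle^\gamma|u|^2\in L^p_{\rm loc}([0,\infty);L^2)$ for some $p>1$.

**Theorem 2.1.** *Problem (1) has a localized Leray solution with the following property. For every regular $\sigma\in(\mu+\frac12,\mu+1)$ and every $t_1<\infty$,*
$$
u=\eta\sum_{j\in J_\sigma}c_j(t)\nabla h_j+\rho,
$$
*where $c_j\in L^\infty(0,t_1)$, $\langle r\rangle^\sigma\rho\in L^\infty(0,t_1;L^2)$ and $\langle r\rangle^\sigma\nabla\rho\in L^2(0,t_1;L^2)$.*

By weak–strong uniqueness, every global strong solution coincides with this solution.

*Proof.* 1) *Approximation.* Choose a sequence in $\mathcal D$ that is complete and orthonormal for $(\nabla\cdot,\nabla\cdot)$. Let $I_k$ be the orthogonal projection onto the span of its first $k$ elements. Replace $u\cdot\nabla u$ in (1) by $v\cdot\nabla u$, where $v=I_ku$. The modified nonlinearity is a bounded quadratic map from $H$ to $V^*$. The modified problem therefore has a global solution satisfying the energy identity. Moreover, $v$ is bounded, has bounded support, and satisfies $\|\nabla v\|\le\|\nabla u\|$.

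The substitution $u\mapsto Ru(Rx,R^2t)$ multiplies $\|a\|$ by $R^{-1/2}$. To obtain estimates on $(0,t_1)$ that are uniform in $k$, we may thus assume that $t_1=1$ and that $\vartheta=\|\nabla v\|_{L^2(K\times(0,1))}$ is as small as we please. Increasing $\sigma$ slightly, we may assume that Lemma 2.2 applies.

2) *Weighted energy inequality.* Apply Lemma 2.2 with $f=-v\cdot\nabla u$. The number $\mathcal N$ is finite because $v$ is bounded with bounded support. Write $p=\sum\pi_jh_j+q$ for $r>1$, and put
$$
c_j(t)=-\int_0^t\pi_j\,d\tau,\qquad T=\sum_{j\in J_\sigma}c_jU_j^*(\cdot,1),\qquad \rho=u-T.
$$
Then $\|c_j\|_{L^\infty}+\|c_j'\|_{L^1}\lesssim\mathcal N$. Since $\sigma<\mu+1$, the fields $U_j^*-\nabla(\eta h_j)$ and $\nabla U_j^*$ belong to $\langle r\rangle^{-\sigma}L^2$. We have
$$
\partial_t\rho-\Delta\rho+v\cdot\nabla\rho+\nabla\tilde q=-v\cdot\nabla T+\Delta T-\sum c_j'\big(U_j^*-\nabla(\eta h_j)\big),
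$$
where $\tilde q=p+\sum c_j'\eta h_j$ equals $q$ for $r>1$.

Multiply by $w\rho$, where $w$ is a truncation of $\langle r\rangle^{2\sigma}$ as in Lemma 1.3. Put
$$
\mathcal E=\sup_{t<1}\|w^{1/2}\rho\|+\|w^{1/2}\nabla\rho\|_{L^2(K\times(0,1))}.
$$
After integration in time, the pressure term $\int q\,\rho\cdot\nabla w$ and the last two terms on the right contribute $\lesssim\mathcal N\mathcal E$. The two terms containing $v$ are bounded by
$$
\|v\|_6\Big(\|w^{1/2}\rho\|_{12/5}^2+\mathcal N\|w^{1/2}\rho\|_3\Big),
$$
and contribute $\lesssim\vartheta\,\mathcal E(\mathcal E+\mathcal N)$. Gronwall's inequality handles the commutator of $\Delta$ with $w$. Hence $\mathcal E\lesssim\mathcal N$, uniformly in the truncation.

The embedding $\|v\|_{L^{6,2}}\lesssim\|\nabla v\|$ and Hölder's inequality in Lorentz spaces now give
$$
\mathcal N\lesssim\|\langle r\rangle^\sigma a\|+\vartheta\|\langle r\rangle^\sigma\nabla u\|_{L^2(K\times(0,1))}\lesssim\|\langle r\rangle^\sigma a\|+\vartheta\,\mathcal N.
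$$
Thus $\mathcal E$ and $\mathcal N$ are bounded independently of $k$.

3) *Passage to the limit.* The usual local compactness argument, combined with the weighted bound, gives a subsequence converging strongly in $L^2(K\times(0,t_1))$ for every $t_1$. The fields $I_ku_k$ converge weakly in $L^2(0,t_1;L^6)$ to the same limit $u$. Hence $u$ is a Leray solution. It inherits the asserted decomposition.

4) *Localization.* By (12), we can choose $\sigma$ such that $5\sigma\ge2\gamma$ and $2\sigma$ is regular. The decomposition and Sobolev's inequality give
$$
\langle r\rangle^\sigma u\in L^2(0,t_1;L^6),\qquad \langle r\rangle^{2\sigma}|u|^2\in L^{4/3}(0,t_1;L^2).
$$
This suffices if $\gamma\le2\sigma$. Otherwise apply Lemma 2.1 with the weight $2\sigma$, and let $T,\rho$ now denote the fields of that lemma. By Young's inequality, $m\in L^3(0,t_1)$. From $|u|^4\lesssim|T|^4+|\rho||u|^3$ and (12), we get
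$$
\big\|r^\gamma|u|^2\big\|_{L^2(r>\ell)}\lesssim m^2+m^{1/2}\|r^\sigma u\|_6^{3/2}.
$$
The right side belongs to $L^{12/11}(0,t_1)$. ∎

## 3. Behavior for large time

In this section, $u$ is any localized Leray solution, and $m$ is defined by (8) with $F=u\otimes u$.

### 3.1. A preliminary decay estimate

**Lemma 3.1.** *If $\varepsilon$ in (8) is small enough, the function*
$$
Q(t)=m(t)^2+\ell^{2\gamma+3/2}\|u(t)\|_4^2
$$
*is locally integrable on $[0,\infty)$ and bounded for large $t$. If $a=\vartheta a_0$, with $a_0\in\mathcal D$ fixed and $\vartheta$ small, then*
$$
Q(t)\lesssim\vartheta^2(1+t^{-3/4}),\qquad \|(r+\ell)^\gamma F(t)\|\lesssim\vartheta^2t^{-3/4}.
$$

*Proof.* Local integrability follows from localization and Young's inequality.

Next, $t^{1/8}\|u(t)\|_4\to0$. Indeed, for every $\vartheta>0$ there is a starting time $t_0$ of the energy inequality with $\|u(t_0)\|\,\|\nabla u(t_0)\|\le\vartheta^2$. Then $\|e^{-tA}u(t_0)\|_4\lesssim\vartheta t^{-1/8}$. Kato's iteration, with the kernel $t^{-7/8}$ of Lemma 1.4, gives a global strong solution with the same bound. It equals $u$ by weak–strong uniqueness [17].

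Put $X(t)=\|(r+\ell)^{\gamma/2}u(t)\|_4$, so that $X^2=\|(r+\ell)^\gamma F\|$. By (12), the weighted $L^4$ estimate of Lemma 1.4 holds with $\varrho=r$ for the weights $0$ and $\gamma/2$. Since $\ell(t)\le\ell(\tau)+\sqrt{t-\tau}$, formula (7) gives
$$
X(t)\lesssim t^{-3/8}\|\langle r\rangle^{\gamma/2}a\|+\int_0^t(t-\tau)^{-7/8}\|u(\tau)\|_4X(\tau)\,d\tau.
$$
Here $X^2$ is locally integrable, so each fixed initial interval contributes $O(t^{-7/8})$. The singular Gronwall inequality shows that $X$ is locally bounded for large $t$. The remaining integral is then absorbed into $\sup t^{3/8}X(t)$. Thus $X(t)\lesssim t^{-3/8}$, and $m$ is bounded for large $t$.

Apply Lemma 1.4 again, now with $w=t^{\gamma/2}$. Use the weight $\gamma$ for $a$ and for $\tau<t/2$, and the weight $0$ for $\tau>t/2$. This gives
$$
\|u(t)\|_4\lesssim t^{-\gamma/2}\Big(t^{-3/8}\|r^\gamma a\|+\int_0^t(t-\tau)^{-7/8}X^2\,d\tau\Big)\lesssim t^{-\gamma/2-3/8}.
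$$
For small data, the argument applies from $t_0=0$ and gives $X(t)\lesssim\vartheta t^{-3/8}$ for all $t>0$. The last two assertions follow. ∎

### 3.2. The effective slip

With the functions of Lemma 2.1, put
$$
\Psi^0={\sum_{j,k}}'\Big[(\theta_j\theta_k-c_jc_k)\,W_j\cdot\nabla_\Sigma W_k-\Theta_j\,\partial_d\theta_k\,(\operatorname{div}_\Sigma W_j)W_k\Big]
$$
and
$$
g(y,t)=-\int_0^\infty\xi\,\Psi^0\big|_{d=\xi}\,d\xi. \tag{13}
$$
The field $g$ is homogeneous of degree $-\kappa-1$ in $y$. By (9),
$$
|g(y,t)|\lesssim Q(t)\,\ell^{\kappa-1-2\gamma}|y|^{-\kappa-1}. \tag{14}
$$
Let $\zeta=\eta(r/2\ell)$.

**Lemma 3.2.** *There is $\delta_1>0$ with the following property. For almost every $t$ and all $v\in e^{-\tau A}H$, $\tau>0$,*
$$
(u\otimes u,\nabla v)=B_t(v)+\int_\Sigma\zeta\,g\cdot\partial_nv\,dS. \tag{15}
$$
*The linear form $B_t$ is defined on sums of fields that vanish on $\Sigma$ and have a finite norm $[\,\cdot\,]_k$ with $0<k\le\max(2,\Lambda)+\delta_1$. It satisfies*
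$$
|B_t(v)|\lesssim Q(t)\,\ell^{k-1-2\gamma}[v]_k. \tag{16}
$$

*Proof.* We have
$$
T\cdot\nabla T=\tfrac12\nabla|\nabla h|^2+\Psi,\qquad \Psi=T\cdot\nabla b+b\cdot\nabla\nabla h.
$$
Integrate $\zeta\,T\otimes T:\nabla v$ by parts, using $\operatorname{div}v=0$ and $v|_\Sigma=0$. This gives (15) with
$$
\begin{aligned}
B_t(v)={}&\int_K\big[(1-\zeta)u\otimes u+\zeta(\rho\otimes\rho+\rho\otimes T+T\otimes\rho)\big]:\nabla v\\
&+\int_K\big[\tfrac12|\nabla h|^2\nabla\zeta-(T\cdot\nabla\zeta)T\big]\cdot v\\
&-\int_K\zeta(\Psi+T\operatorname{div}b)\cdot v-\int_\Sigma\zeta\,g\cdot\partial_nv .
\end{aligned}
$$
We take this formula as the definition of $B_t$. Let $[v]_k=1$.

The term with $1-\zeta$ is bounded by $\|u\|_4^2\,\ell^{k+1/2}$. The term with $\rho\otimes\rho$ satisfies (16) if $k\le2\gamma+1$. The mixed terms are bounded by
$$
m^2\ell^{\mu+1/2-\gamma}\,\|r^{k-3-\mu-\gamma}\|_{L^2(r>\ell)},
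$$
which satisfies (16) if $k<\gamma+\mu+\frac32$. The second line is supported in $\ell\le r\le2\ell$ and is estimated directly by (9).

For the third line, Lemma 2.1 gives
$$
|\Psi^0|\lesssim M^2r^{-1}E,\qquad |\Psi+T\operatorname{div}b-\Psi^0|\lesssim M^2r^{-1}(\ell/r)^\delta E^{1/2}.
$$
Here the factor $d/r$ in $T\cdot n$ compensates for the normal derivative of $b$. Moreover, $v=d\,\partial_nv(y)+O(d^2r^{k-2})$. The Jacobian of the coordinates $(y,d)$ and the function $\zeta$ differ from their values on $\Sigma$ by $O(d/r)$. By (13), the leading terms therefore cancel. What remains is bounded by
$$
m^2\ell^{\kappa-1-2\gamma+\delta}\int_\ell^\infty r^{k-\kappa-1-\delta}\,dr,
$$
which satisfies (16) if $k<\kappa+\delta$.

Since $\gamma>(\Lambda+1)/2$ and $0<\Lambda\le2\mu+4$, all three restrictions on $k$ hold strictly for $k=2$ and for $k=\Lambda$. This gives $\delta_1$. ∎

### 3.3. Asymptotics of the solution

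For $L\in Z^*$, define $Y_L\in H$ and $L_t\in Z^*$ by
$$
(Y_L,\psi)=L(\Pi e^{-A}\psi),\qquad L_t(\Phi)=L\big(\Phi(\cdot/\sqrt t)\big).
$$
The functional $L_t$ is a finite combination of terms $t^{-z/2}(\log t)^i$ with $\operatorname{Re}z=\lambda$.

If $\lambda>\kappa$, define $G$ and $Y_G\in H$ by
$$
G(y)=\int_0^\infty g(y,t)\,dt,\qquad (Y_G,\psi)=\int_\Sigma G\cdot\partial_ne^{-A}\psi\,dS.
$$
The first integral converges by (14), since $\kappa-1-2\gamma=-2-2\delta_0$. The second converges by (5) with $\kappa<k<\lambda$.

**Theorem 3.1.** *Let $u$ be a localized Leray solution of (1). There is $\delta>0$ such that the following holds in $L^2(K)$ as $t\to\infty$.*

*1) If $\lambda<\kappa$, there is $L\in Z^*$, given by (19), such that*
$$
u(t)=t^{-3/2}\,Y_{L_t}(\cdot/\sqrt t)+O(t^{-3/4-\lambda/2-\delta}).
$$

*2) If $\lambda>\kappa$, then*
$$
u(t)=t^{-(3+\kappa)/2}\,Y_G(\cdot/\sqrt t)+O(t^{-3/4-\kappa/2-\delta}).
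$$

*3) Estimate (2) holds in all cases, including $\lambda=\kappa$.*

*Proof.* Let $\psi\in H$, $\|\psi\|=1$ and $v(t)=e^{-tA}\psi$. We call a term *negligible* if it is $O(t^{-3/4-\Lambda/2-\delta})$, uniformly in $\psi$, for some $\delta>0$. By (7),
$$
(u(t),\psi)=(a,v(t))+\int_0^t\big(u\otimes u(\tau),\nabla v(t-\tau)\big)\,d\tau. \tag{17}
$$
By Lemma 3.1, the integral over $(t/2,t)$ is $O(t^{-\gamma-1/4})$, which is negligible.

Suppose that fields $w(\tau)$ vanish on $\Sigma$ and satisfy $[w(\tau)]_k\lesssim t^{-3/4-k/2}$, where $\Lambda<k\le\max(2,\Lambda)+\delta_1$. Then (16) gives
$$
|(a,w(0))|+\int_0^{t/2}|B_\tau(w(\tau))|\,d\tau\lesssim\big(t^{-3/4-k/2}+t^{-\gamma-1/4}\big)\log t, \tag{18}
$$
which is also negligible.

1) For $k<\kappa$, the surface integral in (15) satisfies (16), by (14). We therefore include it in $B_\tau$. By (4) and (18), we may replace $v$ by $\Pi v$ in the remaining terms of (17).

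Splitting $\Phi\in Z$ at $r=1$ and using (16) with $k$ close to $\lambda$, we get $|B_\tau(\Phi)|\lesssim Q(\tau)\ell(\tau)^{-2-\delta_0}\|\Phi\|_Z$. Hence
$$
L(\Phi)=(a,\Phi)+\int_0^\infty B_\tau(\Phi)\,d\tau \tag{19}
$$
is well defined. Now use (3) for $v$ and for $t\,\partial_tv$. Replacing $\Pi v(t-\tau)$ by $\Pi v(t)$, and then extending the integral to infinity, causes a negligible error. What remains is $L(\Pi v(t))$. By scaling, this is the scalar product of $\psi$ with the asserted leading term.

2) Choose $\kappa<k<\min(\lambda,\kappa+\delta_1)$. By (5) and (18), the terms containing $a$ and $B_\tau$ are negligible. By (14), the expression $\int_\Sigma(1-\zeta)g\cdot\partial_nv$ satisfies (16) for this $k$, so we may also remove $\zeta$. We are left with
$$
\int_0^{t/2}\!\!\int_\Sigma g(y,\tau)\cdot\partial_nv(y,t-\tau)\,dS\,d\tau.
$$
By (5),
$$
\int_\Sigma|y|^{-\kappa-1}\big(|\partial_nv(t)|+t|\partial_t\partial_nv(t)|\big)\,dS\lesssim t^{-3/4-\kappa/2}.
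$$
In view of (14), we may replace $t-\tau$ by $t$ and integrate in $\tau$ up to infinity. This gives $\int_\Sigma G\cdot\partial_nv(t)$. Scaling yields the assertion.

3) Only the case $\lambda=\kappa$ remains. The terms containing $a$ and $B_\tau$ are estimated as in 1). For the surface term, Lemma 1.1 gives
$$
|\partial_nv(t)|\lesssim t^{-5/4}\min\big(1,(r/\sqrt t)^{\kappa-1}\big)(\log t)^N\qquad(r\ge1).
$$
Integration against (14) over $r\ge1$ adds one more logarithm. ∎

**Remark 3.1.** Formula (19) is a regularization of $(a,\Phi)+\int_0^\infty(u\otimes u,\nabla\Phi)\,dt$. In the half-space, $Z$ is spanned by $x_3e_1$ and $x_3e_2$, and one recovers the moments appearing in [5]. Omitting the nonlinear terms from the proof gives, in every cone,
$$
\|e^{-tA}a\|\lesssim t^{-3/4-\lambda/2}(\log t)^N. \tag{20}
$$

## 4. Sharpness of the results

### 4.1. The profiles do not vanish

Let $\mathcal W$ be the set of smooth solenoidal fields that have compact support in $\overline K\setminus\{0\}$ and vanish on $\Sigma$. Every smooth compactly supported tangential field on $\Sigma$ equals $\partial_nw$ for some $w\in\mathcal W$. Indeed, $\operatorname{curl}(\frac12d^2\xi(y))=d\,n\times\xi+O(d^2)$.

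**Lemma 4.1.** *Suppose that $e\in L^2_{\rm loc}(\overline K\setminus\{0\})$ is orthogonal to $\mathcal D$ and to $\nabla C_0^\infty(\overline K\setminus\{0\})$. Then $e=\nabla q$, where $q$ is harmonic and $\partial_nq|_\Sigma=0$. If $e$ is also orthogonal to $(s-\Delta)\mathcal W$ for some $s$, then $e=0$.*

*Proof.* The first assertion follows from de Rham's theorem and the weak form of the Neumann problem. In particular, $q$ is smooth up to $\Sigma$. For $w\in\mathcal W$, Green's formula gives $(e,(s-\Delta)w)=\int_\Sigma\nabla q\cdot\partial_nw$. Under the second hypothesis, $\nabla q$ therefore vanishes on $\Sigma$. Uniqueness for the Cauchy problem shows that $q$ is constant. ∎

**Lemma 4.2.** *1) The map $L\mapsto Y_L$ is injective, and $(a,\cdot)|_Z\ne0$ for some $a\in\mathcal D$.*

*2) Let $\lambda>\kappa$ and $2\mu+3\notin\{\mu_j\}$. If the tangential part of $G$ is nonzero, then $Y_G\ne0$.*

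*3) For some $a\in\mathcal D$, the coefficient $c_2(1)$ of $(1+A)^{-1}a$ is nonzero.*

*Proof.* For $f\in L^2$ with compact support in $\overline K\setminus\{0\}$, let $A^{-1}f$ be the stationary solution with finite Dirichlet integral. If $f\in\mathcal D$, its spectral truncations
$$
v_k=A^{-1}1_{[1/k,k]}(A)f\in e^{-A}H
$$
converge to $A^{-1}f$ in the norms $\|\nabla v\|$ and $\|A^iv\|$, $i\ge1$. By Lemma 1.1 and local elliptic estimates, $\Pi v_k$ converges to $\Pi A^{-1}f$. If $\lambda>\kappa$, the integrals $\int_\Sigma G\cdot\partial_nv_k$ converge likewise.

1) Suppose that $Y_L=0$. The functional $f\mapsto L(\Pi A^{-1}f)$ then vanishes on $\mathcal D$. It also vanishes on gradients and on $\Delta\mathcal W$, so it is zero by Lemma 4.1. Every $\Phi\in Z$ has the form $\Pi A^{-1}f$, as one sees by taking a solenoidal cut-off of $\Phi$. Hence $L=0$.

If $\Phi\in Z$ is orthogonal to $\mathcal D$, it is a harmonic gradient that vanishes on $\Sigma$. Therefore $\Phi=0$.

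2) Suppose that $Y_G=0$. The functional $f\mapsto\int_\Sigma G\cdot\partial_nA^{-1}f$ is represented by a field $e$ that is homogeneous of degree $-\kappa-1$. By Lemma 4.1, $e$ is the gradient of a harmonic function of degree $-\kappa$ with zero Neumann data. Since $\kappa-1\notin\{\mu_j\}$, we have $e=0$. Taking $f=-\Delta w$ with $w\in\mathcal W$ shows that the tangential part of $G$ vanishes.

3) The functional $f\mapsto c_2(1)$ vanishes on gradients and on $(1-\Delta)\mathcal W$. If it vanished on $\mathcal D$, it would be zero by Lemma 4.1. By density, it would then vanish for all data admitted in Lemma 1.3. But it equals $1$ for the data of $U_2^*$. ∎

### 4.2. A formula for the slip

**Lemma 4.3.** *Let $\lambda>\kappa$ and $\mu_2<\mu_3$. Write $W=W_2$, and let $\hat c$ be the Laplace transform of the coefficient $c=c_2(t)$ in Lemma 2.1. Then*
$$
G=-I\Big(\tfrac12W\cdot\nabla_\Sigma W+(\operatorname{div}_\Sigma W)W\Big),\qquad I=\frac1{2\pi}\int_{\mathbb R}\frac{|\hat c(i\omega)|^2}{|\omega|}\,d\omega<\infty.
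$$
*The tangential part of $G$ is nonzero unless $c\equiv0$.*

In one tangential variable, the expression in parentheses is $\frac32WW'$, in agreement with Rayleigh's law.

*Proof.* The resolvent coefficient $c_2(s)$ is holomorphic. Indeed, it is the locally uniform limit of $R^{\mu-1}(u,e(\cdot/R))$ as $R\to\infty$, where $u$ is the solution in Lemma 1.3, $e\in C_0^\infty(K)$ and $(\nabla h_2,e)=1$.

Put $\beta=c-\theta_2$ and $\Theta=\Theta_2$, and write $\xi$ for the variable $d$. The contour integrals defining $c$ and $\beta$ give $\hat\beta=\hat c\,e^{-\xi\sqrt s}$. By Lemma 2.1,
$$
|c|\lesssim m\ell^{-2-\delta_0},\qquad |\beta|+\xi|\partial_\xi\beta|\lesssim m\ell^{-2-\delta_0}E.
$$
We may therefore use Plancherel's theorem in $t$, and all integrals over $(\xi,t)$ below converge absolutely.

Put $z=\sqrt{i\omega}$, so that $(z+\bar z)^2=2|\omega|$. First,
$$
\iint\xi\beta^2\,d\xi\,dt=I/2.
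$$
This proves $I<\infty$ and justifies changing the order of integration in the next two calculations. Since $\operatorname{Re}z^{-2}=0$, we have $\iint\xi c\beta=0$. Finally,
$$
\int_0^\infty\xi\Big(\xi-\frac{1-e^{-z\xi}}z\Big)\bar ze^{-\bar z\xi}\,d\xi=\frac2{\bar z^2}-\frac1{|z|^2}+\frac{\bar z}{2|\omega|z}
$$
has real part $-1/|\omega|$. Hence $\iint\xi\,\Theta\,\partial_\xi\theta_2=-I$. Inserting these three identities into (13) gives the formula for $G$.

Let $f$ be the restriction of $\phi_2$ to a component of $\partial\Omega$, as a function of arc length, and put $k=1+\mu$. Up to a power of $r$, the radial and angular components of $W\cdot\nabla_\Sigma W+2(\operatorname{div}_\Sigma W)W$ are
$$
-(k+1)(k^2f^2+f'^2)-2kf(k^2f+f''),\qquad 3f'(k^2f+f'').
$$
They cannot both vanish at a point where $f'\ne0$. If they vanish identically, then $f'\equiv0$, and the first component gives $f\equiv0$. The Cauchy data of $\phi_2$ would then vanish, which is impossible. ∎

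**Theorem 4.1.** *In each of the following cases there is a proper linear subspace $\mathcal D_0\subset\mathcal D$ such that, for $a_0\in\mathcal D\setminus\mathcal D_0$ and all sufficiently small $\vartheta>0$, the solution with initial value $\vartheta a_0$ has the stated behavior.*

*1) If $\lambda<\kappa$, then $\|u(t)\|\asymp t^{-3/4-\lambda/2}(\log t)^i$ for some integer $i\ge0$.*

*2) If $\lambda>\kappa$, $\mu_2<\mu_3$ and $2\mu+3\notin\{\mu_j\}$, then $t^{\mu+11/4}\|u(t)\|$ tends to a positive limit.*

*Proof.* 1) By (19) and Lemma 3.1, $L=\vartheta(a_0,\cdot)+O(\vartheta^2)$. By Lemma 4.2, this is nonzero for $a_0$ outside a proper subspace and $\vartheta$ small. The Jordan form of the dilation group on $Z$ gives $\|L_t\|\asymp t^{-\lambda/2}(\log t)^i$. Now use Theorem 3.1 and the injectivity of $L\mapsto Y_L$.

2) Let $c^0(t)$ be the coefficient of $\nabla h_2$ in $e^{-tA}a_0$. By Lemma 4.2, it is not identically zero for $a_0$ outside a proper subspace. By Lemmas 2.1 and 3.1, $c=\vartheta c^0+O(\vartheta^2)$ locally uniformly for $t>0$. Thus $c\not\equiv0$ for small $\vartheta$. Lemmas 4.3 and 4.2 give $Y_G\ne0$, and Theorem 3.1 completes the proof. ∎

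### 4.3. Cones in which the nonlinearity determines the rate

We subdivide the cross-section into branching channels. The branches have rapidly increasing viscous resistance, but they do not obstruct a potential flow along them.

**Theorem 4.2.** *There are cones satisfying the hypotheses of Theorem 4.1, 2), with $\lambda/\kappa$ arbitrarily large. For the data of that theorem, $\|e^{-tA}a\|=o(\|u(t)\|)$ as $t\to\infty$.*

*Proof.* 1) *The cross-section.* Let $L$ be a large integer. From the rectangle $(-1,L+1)\times(0,1)$, remove the segments
$$
[j+\tfrac12,L+1]\times\{i2^{-j}\},\qquad 1\le j\le L,\quad 0<i<2^j,\quad i\text{ odd}.
$$
Thicken the segments slightly and round off the corners, to obtain a smooth domain $\omega$. For a dyadic interval $I\subset(0,1)$ of length $2^{-j}$, $0\le j\le L$, put
$$
\omega_I=\omega\cap\big((j-1,j+1)\times I\big).
$$
No segment meets the interior of this rectangle. We make the modifications so small, with circular roundings, that each $\omega_I$, stretched by $2^j$ in the second variable, is a John domain with an absolute constant.

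Put $C=\omega\times(0,1)$ and $C_I=\omega_I\times(0,1)$. By (A) and the stretching, the constant of the divergence equation in $C_I$ is $\lesssim2^j$. All constants in steps 1)–3) are independent of $L$. Poincaré's inequality in $x_2$ gives
$$
\|2^{x_1}u\|_{L^2(C)}\lesssim\|\nabla u\|_{L^2(C)}\quad\text{if }u=0\text{ on }\partial\omega\times(0,1). \tag{21}
$$

2) *A weighted divergence estimate.* We show that every $g\in L^2(C)$ with zero mean is the divergence of some $w\in H_0^1(C)$ with
$$
\|\nabla w\|\lesssim\|2^{x_1}g\|. \tag{22}
$$
Let $g^I$ be the restriction of $g$ to $C_I\cap\{x_1>j\}$, or to all of $C_I$ if $j=0$. Put $m_I=\sum_{I'\subseteq I}\int g^{I'}$. This number is zero for $j=0$. For $j\ge1$, let $e_I$ be the indicator function of $C_I\cap\{x_1<j\}$, normalized to have integral one. The functions
$$
g_I=g^I-m_Ie_I+\sum_{I'\text{ a child of }I}m_{I'}e_{I'}
$$
are supported in $C_I$, have zero mean, and sum to $g$. By the Cauchy–Schwarz inequality,
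$$
2^j\|m_Ie_I\|\lesssim\sum_{k\ge j}2^{j-k}\,\|2^{x_1}g\|_{L^2(k<x_1<k+1,\ x_2\in I)}.
$$
Hence $\sum_I4^j\|g_I\|^2\lesssim\|2^{x_1}g\|^2$. Solving the divergence equation in each $C_I$ and adding the solutions proves (22), since these sets have bounded overlap.

Both (21) and (22) persist, by the Piola transformation, under diffeomorphisms sufficiently close to the identity in $C^2$. Neumann eigenvalues are generically simple under such perturbations [8, Chapter 6]. We may therefore assume that the Neumann eigenvalues $\nu_j$ of $\omega$ satisfy $\nu_2<\nu_3$. The test function $x_1-\text{const}$ gives $\nu_2\lesssim L^{-2}$.

3) *The Stokes exponent.* For small $\epsilon>0$, let
$$
K=\{x:\ x_3>0,\ (x_1,x_2)\in\epsilon x_3\,\omega\}.
$$
After translation and dilation, the slab $K\cap\{1<x_3<1+\epsilon\}$ is the image of $C$ under a map that tends to the identity in $C^2$ as $\epsilon\to0$.

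Let $u$ be a nonzero homogeneous Stokes velocity whose degree has real part $\lambda$. Put
$$
\mathcal E(h)=\int_{K\cap\{x_3<h\}}|\nabla u|^2=h^{2\lambda+1}\mathcal E(1).
$$
Let $\chi(x_3)$ pass from $1$ to $0$ across the slab. By (21) and (22), there is a field $w\in H_0^1$ in the slab with $\operatorname{div}w=\chi'\bar u_3$ and $\|\nabla w\|^2\lesssim\mathcal E(1+\epsilon)-\mathcal E(1)$. Testing the Stokes system with $\chi\bar u-w$ gives
$$
\mathcal E(1)\lesssim\mathcal E(1+\epsilon)-\mathcal E(1).
$$
Consequently $2\lambda+1\ge c/\epsilon$, with an absolute constant $c>0$.

4) *The Neumann exponents.* For fixed $\omega$, the min–max principle gives
$$
\mu_j=\sqrt{\nu_j}/\epsilon-\tfrac12+O(\epsilon)\qquad(j\ge2).
$$
For small $\epsilon$, we therefore have $\mu_2<\mu_3$ and $\lambda/\kappa\gtrsim L$. Only finitely many indices, independent of $\epsilon$, could satisfy $\mu_j=2\mu+3$. For each of them,
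$$
2\mu+3-\mu_j=\frac{2\sqrt{\nu_2}-\sqrt{\nu_j}}\epsilon+\frac52+O(\epsilon)\ne0
$$
when $\epsilon$ is small. This verifies all the hypotheses. The last assertion follows from (20). ∎
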